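# Universal Area Product Formula for Distorted NUT Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of the horizon areas of the Taub–NUT black hole depends on the mass, so this solution has been regarded as an exception to the universal area product formula. We show that it is a special case of a universal law. A black hole with NUT charge has two axial Killing fields, and therefore two angular momenta $J\pm J_n$ and two areas for each horizon. We prove that the crossed products of these areas equal $64\pi^2|(J\pm J_n)^2+I_4|$, where $I_4$ is the quartic invariant of the charges. The law holds for every stationary axisymmetric black hole with a regular interior, with arbitrary external distortion, Misner strings and conical defects. It covers Einstein–Maxwell theory and all symmetric-space theories, including STU and $\mathcal N=8$ supergravity. In Einstein–Maxwell theory it implies that no distortion can make both horizons of a rotating NUT black hole smooth. We also derive sharp area, entropy, irreducible mass and temperature bounds.

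## 1 Introduction

Product formulae for the event horizon $\mathcal H^+$ and the Cauchy horizon $\mathcal H^-$ of a black hole (BH) are studied both in general relativity and in string theory, where they are read as level-matching conditions [1–3]. Ansorg and Hennig [1] proved that a stationary axisymmetric Einstein–Maxwell BH with surrounding matter obeys

$$\mathcal A_+\mathcal A_-=64\pi^2\left(J^2+\tfrac14Q^4\right).\tag{1}$$

For the explicit BHs of STU and $\mathcal N=8$ supergravity the entropies satisfy [2, 4]

$$\mathcal S_+\mathcal S_-=4\pi^2\,|J^2+I_4|.\tag{2}$$

Chow and Compère [4] anticipated that (2) persists with surrounding matter.

NUT charge appears to spoil these relations. For the Taub–NUT (TN) BH of mass $\mathcal M$ and NUT parameter $n$, Pradhan [5] found

$$\mathcal A_+\mathcal A_-=64\pi^2n^2(\mathcal M^2+n^2)\tag{3}$$

and concluded that the product is not universal. Wu and Wu [6] later introduced $\mathcal Mn$ as an additional thermodynamic variable, and Pradhan [7] used it to remove the explicit mass from the products of the Kerr–Newman–NUT family. Wu, Mann and Wu [8] have recently stressed that this rewriting does not establish universality. These results all concern explicit solutions.

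The closest work on general solutions is that of Beyer and Hennig [9] and Hennig [10] on Gowdy-symmetric generalised TN spacetimes. In vacuum and electrovacuum, with smooth axes, they express the Ernst potentials on the axes and on one horizon through data on the other. In that setting our formula should also be obtainable from their expressions, but we know of no statement of it. The existence of two axial Killing fields in Kerr–NUT, and the conical singularity of its horizons, are discussed in [11].

In this work we use both axial Killing fields. Each horizon then has a north area $\mathcal A^N_\pm$ and a south area $\mathcal A^S_\pm$, and we prove

$$\boxed{\begin{aligned}\mathcal A_+^S\,\mathcal A_-^N&=64\pi^2\,\big|(J+J_n)^2+I_4(\Gamma)\big|,\\ \mathcal A_+^N\,\mathcal A_-^S&=64\pi^2\,\big|(J-J_n)^2+I_4(\Gamma)\big|.\end{aligned}}\tag{4}$$

Here $\Gamma$ is the charge vector of $\mathcal H^+$, and $J\pm J_n$ are its Komar angular momenta with respect to the two axial fields. For the mean areas $\mathcal A_\pm=(\mathcal A^N_\pm\mathcal A^S_\pm)^{1/2}$ it follows that

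$$\mathcal A_+\mathcal A_-=64\pi^2\,\Pi,\qquad \Pi=\big|(J+J_n)^2+I_4\big|^{1/2}\,\big|(J-J_n)^2+I_4\big|^{1/2}.\tag{5}$$

For $J_n=0$ this has the form of (1) and (2). Our subject is the case $J_n\neq0$, of which (3) is the simplest example. As in [1, 9, 10], the proof uses the linear problem of the field equations. We integrate it around a small number of edges of a single triangle, in a form that applies to all symmetric-space theories at once.

The paper is organized as follows. Sec. 2 defines the class of BHs and has seven subsections. The first introduces the charges, the second relates the event horizon to an axis, and the third proves (4). The next three give the area bounds, the entropy and irreducible mass bounds, and the temperature relations. The last checks (4) on exact solutions. We conclude in Sec. 3.

## 2 Thermodynamic Properties of Distorted NUT BH:

We consider a source-free region between two non-degenerate horizons, with metric in the standard form [1, 9]

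$$ds^2=e^{2\nu}(-d\tau^2+d\theta^2)+h_{AB}\,dz^Adz^B,\qquad 0<\tau,\theta<\pi .\tag{6}$$

All fields are invariant under the two Killing fields $\partial/\partial z^A$. The matrix $h$ is positive definite, and $\sqrt{\det h}$ is a constant multiple of $\rho=\sin\tau\sin\theta$. There is therefore a constant antisymmetric bracket on these Killing fields such that

$$g(\zeta,\zeta)\,g(\zeta',\zeta')-g(\zeta,\zeta')^2=\{\zeta,\zeta'\}^2\rho^2 .\tag{7}$$

The edges $\tau=0,\pi$ are $\mathcal H^+$ and $\mathcal H^-$. The edges $\theta=0,\pi$ are the north and south axes.

We call the interior *regular* if there are Killing fields $k_+,k_-,\eta_N,\eta_S$ with the following property. The pair $(k_+,\eta_N)$ is a basis. In linear coordinates with $\partial_\psi=k_+$ and $\partial_\varphi=\eta_N$, the metric, field strengths and scalars are smooth, and the metric is non-degenerate, in the chart

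$$(\tau\cosh\psi,\ \tau\sinh\psi,\ \theta\cos\varphi,\ \theta\sin\varphi),\qquad 0\le\tau,\theta<\pi .\tag{8}$$

The same holds at the other three corners, with $\tau\to\pi-\tau$ for $k_-$ and $\theta\to\pi-\theta$ for $\eta_S$.

Thus $k_\pm=\xi_\pm/\kappa_\pm$ are the horizon generators scaled to unit surface gravity, and $\eta_{N,S}$ generate rotations of period $2\pi$ about the two axes. We make no global identification and no assumption about the exterior. NUT charge means that $\eta_N$ and $\eta_S$ are not parallel. We choose their signs so that $\{k_+,\eta_{N,S}\}>0$.

Near $\tau=0$, regularity gives $g(k_+,k_+)=e^{2\nu}\tau^2+O(\tau^3)$ and $g(k_+,\eta)=O(\tau^2)$. By (7), every Killing field $\eta$ then satisfies

$$e^{\nu}|\eta|=|\{k_+,\eta\}|\sin\theta\qquad\text{on }\mathcal H^+ .\tag{9}$$

Let $\mathcal A^i_\pm$, with $i=N,S$, be the area of a section of $\mathcal H^\pm$ whose azimuth has period $2\pi$ along $\eta_i$. Integrating (9), and using $|\eta_N|\simeq e^\nu\theta$ at the pole, we get

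$$\mathcal A^i_\pm=4\pi|\{k_\pm,\eta_i\}|=4\pi e^{2\nu}\big|_{\text{corner }(i,\pm)} .\tag{10}$$

A horizon is free of conical singularities exactly when its two areas agree. We then call it *smooth*.

Now define

$$\hat\eta_i=\frac{\mathcal A_+}{\mathcal A_+^i}\,\eta_i ,\qquad J_n=\tfrac14\{\eta_S,\eta_N\}=\tfrac14\{\hat\eta_S,\hat\eta_N\}.\tag{11}$$

Both $\hat\eta_i$ have bracket $\mathcal A_+/4\pi$ with $k_+$, so they differ by a multiple of $k_+$. Taking the bracket with $\hat\eta_N$ gives

$$\hat\eta_S-\hat\eta_N=\frac{16\pi J_n}{\mathcal A_+}\,k_+ .\tag{12}$$

By (7), $|J_n|$ can be measured at any point of the interior. With Misner's periodic identification [12], $16\pi^2|J_n|$ is the area of the largest orbit torus.

If $\mathcal H^+$ is smooth, then $\hat\eta_i=\eta_i$. We may then write $\eta_S-\eta_N=4n\xi_+$, as for the TN metric, and (12) becomes

$$J_n=\frac{n\kappa_+\mathcal A_+}{4\pi}=2nT_+\mathcal S_+ .\tag{13}$$

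### 2.1 Charges of $\mathcal H^+$:

We work in the theories of Breitenlohner, Maison and Gibbons [13]. These couple gravity to abelian vectors and neutral scalars, without a potential, in such a way that reduction along a spacelike Killing field $\eta$ gives a sigma model on a Riemannian symmetric space $G/K$. Vacuum gravity, Einstein–Maxwell theory, Kaluza–Klein theory, and STU and $\mathcal N=8$ supergravity have $G=SL(2,\mathbb R)$, $SU(2,1)$, $SL(3,\mathbb R)$, $SO(4,4)$ and $E_{8(8)}$ respectively. We use the following standard facts about this reduction.

The Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$ has a grading $\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ by the eigenvalues of $\mathrm{ad}\,H$, with $H\in\mathfrak p$. Here $\mathfrak g_2=\mathbb RE$, $\mathfrak g_{-2}=\mathbb RF$ and $[E,F]=H$. The space $\mathfrak g_1$ is the space of electric and magnetic charges. The four-dimensional duality group $G_4$ commutes with $H$, $E$ and $F$. There is a $K$-invariant inner product for which the grading is orthogonal and $|E|=|F|$.

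Let $\mathcal F$ be the closed $\mathfrak g_1$-valued two-form made of the field strengths and their duals, and let $v\in G_4$ represent the scalars. Put $f=g(\eta,\eta)$ and $\omega=*(\eta\wedge d\eta)$, and define potentials by

$$dZ=i_\eta\mathcal F,\qquad d\chi\,E=\omega E-\tfrac12[Z,dZ].\tag{14}$$

They depend only on $(\tau,\theta)$, because $i_{k_+}i_{\eta_N}\mathcal F$ is constant and vanishes on the axis. The coset element $V=f^{-H/2}\,v\,e^{Z+\chi E}$ has

$$C=dV\,V^{-1}=-\frac{df}{2f}H+dv\,v^{-1}+f^{-1/2}\mathrm{Ad}(v)\,dZ+\frac{\omega}{f}E .\tag{15}$$

Split $C=\mathcal Q+\mathcal P$ into its $\mathfrak k$ and $\mathfrak p$ parts, and set $D=\partial-[\mathcal Q,\cdot\,]$. For the metric (6), with $x=\tau+\theta$ and $y=\tau-\theta$, the sigma model equation reads

$$D_x(\rho\mathcal P_y)+D_y(\rho\mathcal P_x)=0 .\tag{16}$$

The quartic invariant is defined by (compare [14])

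$$(\mathrm{ad}\,Z)^4F=-96\,I_4(Z)\,E .\tag{17}$$

In Einstein–Maxwell theory one may take $H=\mathrm{diag}(1,0,-1)$, $E=ie_{13}$, $F=-ie_{31}$ and $Z=\sqrt2(\Phi e_{12}-\bar\Phi e_{23})$. Here $e_{jk}$ are matrix units and $\Phi$ is the electromagnetic Ernst potential. Then $I_4(Z)=|\Phi|^4/4$.

Take $\eta$ with $b=\{k_+,\eta\}>0$, and let $\mu=g(\eta,k_+)/f$. With a fixed choice of orientation, the twist is

$$\omega=-\frac{f^2}{b\rho}\,(\mu_\theta\,d\tau+\mu_\tau\,d\theta).\tag{18}$$

Choose $Z=0$ at one pole of $\mathcal H^+$, and let $\Delta$ denote the increment from the north pole to the south pole. The charges and the Komar angular momentum, including its electromagnetic part, are

$$\Gamma[\eta]=\tfrac12\Delta Z,\qquad J[\eta]=\tfrac18\Delta\chi .\tag{19}$$

The choice of pole is immaterial, since it changes $\int[Z,dZ]$ by $\pm[\Delta Z,\Delta Z]=0$. Under a rescaling of $\eta$, $\Gamma$ is linear and $J$ is quadratic. In Einstein–Maxwell theory $I_4(\Gamma)=(Q^2+P^2)^2/4$.

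We need the effect of the shift $\eta\to\eta+ck_+$. The field $k_+$ vanishes at $\tau=0$, so $Z$ is unchanged there. The combination

$$f^2\mu_\tau=f\,\partial_\tau g(\eta,k_+)-g(\eta,k_+)\,\partial_\tau f$$

changes by $2cfe^{2\nu}\tau+O(\tau^2)$. By (9) this is $2cb^2\tau\sin^2\theta+O(\tau^2)$. Hence $\omega_\theta$ changes by $-2cb\sin\theta$ on $\mathcal H^+$, and

$$\Gamma[\eta+ck_+]=\Gamma[\eta],\qquad J[\eta+ck_+]=J[\eta]-\tfrac12cb .\tag{20}$$

The same computation shows that the increments in (19) are finite, since near each pole we can shift $\eta$ to a multiple of the axial field of that pole. From (12) and (20),

$$\Gamma[\hat\eta_N]=\Gamma[\hat\eta_S]\equiv\Gamma,\qquad J[\hat\eta_N]=J+J_n,\qquad J[\hat\eta_S]=J-J_n ,\tag{21}$$

where $J$ is the mean of the two angular momenta. This defines all the quantities in (4).

### 2.2 Relation between $\mathcal H^+$ and the Axis:

Take $\eta=\eta_N$, with $Z=\chi=0$ on the north axis, and put $W=|\mathrm{Ad}(V)F|/|F|$. In Einstein–Maxwell theory $W=[(f+|\Phi|^2)^2+\chi^2]/f$. We shall prove that

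$$e^{2\nu}\big|_{\tau=s,\ \theta=0}=\tfrac14\cot^2(s/2)\;W\big|_{\tau=0,\ \theta=s},\qquad 0<s<\pi .\tag{22}$$

Only the chart (8) is used. We fix $s$, and all estimates below are uniform for $\tau,\theta\le s$.

*Behaviour at the axis.* Smoothness in (8), together with invariance under rotations and boosts, implies that $f/\theta^2$, $Z/\theta^2$ and $\mu/\tau^2$ are smooth and even in $\theta$. It also gives $f/\theta^2=e^{2\nu}$ on the axis. Then (18) and (14) give $\omega_\theta=O(\theta^3)$, $\omega_\tau=O(\theta^4)$ and $\chi=O(\theta^4)$. Substituting in (15),

$$C_\tau=-\frac{f_\tau}{2f}H+v_\tau v^{-1}+O(\theta),\qquad \mathcal P_\tau=O(1),\qquad \mathcal P_\theta=-\frac H\theta+O(1).\tag{23}$$

Moving $f^{-H/2}$ to the right in $V$, we also have

$$\mathrm{Ad}(V)F=f\,\mathrm{Ad}(v)\exp\mathrm{ad}\big(f^{-1/2}Z+f^{-1}\chi E\big)F .\tag{24}$$

Near the axis this equals $f\,(F+O(\theta))$.

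*The linear problem.* For $w<\cos s$, consider the connection [15]

$$L=\mathcal Q+\lambda^{-1}\mathcal P_x\,dx+\lambda\,\mathcal P_y\,dy,\qquad \lambda=\sqrt{\frac{\cos x-w}{\cos y-w}} .\tag{25}$$

We use it on the closed triangle $\tau\ge0$, $\theta\ge\varepsilon$, $\tau+\theta\le s$, where $0<\varepsilon<s$. There $L$ is smooth and $0<\lambda\le1$.

The connection $L$ is flat. The $\mathfrak k$ part of its curvature equals that of $C$, and so vanishes. Flatness of $C$ and (16) give

$$D_x\mathcal P_y=D_y\mathcal P_x=-\frac{\rho_x\mathcal P_y+\rho_y\mathcal P_x}{2\rho}.$$

The $\mathfrak p$ part of the curvature is $D_x(\lambda\mathcal P_y)-D_y(\lambda^{-1}\mathcal P_x)$. It therefore vanishes if

$$\lambda_x=(\lambda-\lambda^{-1})\frac{\rho_x}{2\rho},\qquad \lambda_y=\lambda^2(\lambda-\lambda^{-1})\frac{\rho_y}{2\rho}.$$

Both identities follow from $2\rho=\cos y-\cos x$.

Let $Y$ solve $dY=[L,Y]$ on the triangle, with $Y=\mathrm{Ad}(V)F$ at $(\tau,\theta)=(0,\varepsilon)$. We follow $Y$ along the three sides and let $w\uparrow\cos s$ at fixed $\varepsilon$.

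*The side $\tau=0$.* Here $\lambda=1$ and $L=C$, so $Y=\mathrm{Ad}(V)F$ along the whole side. In particular $|Y(0,s)|=W(0,s)|F|$.

*The side $x=s$.* Since $\mathrm{ad}\,\mathcal Q$ is skew, $\big|\partial_y\ln|Y|\big|\le\lambda\,\|\mathrm{ad}\,\mathcal P_y\|$. As $w\uparrow\cos s$, $\lambda$ tends to zero except at the endpoint $y=-s$. Dominated convergence gives

$$|Y(s-\varepsilon,\varepsilon)|\longrightarrow W(0,s)\,|F| .\tag{26}$$

*The side $\theta=\varepsilon$.* Here $L_\tau=C_\tau+(\alpha-1)\mathcal P_\tau+\beta\mathcal P_\theta$, where

$$\beta=\frac{\lambda^{-1}-\lambda}{2}=\frac{\rho}{\sqrt{(\cos x-w)(\cos y-w)}},\qquad \alpha=\sqrt{1+\beta^2}\le1+\beta .$$

These coefficients increase with $w$ and converge in $L^1$. The solution on this side therefore converges to the solution with $w=\cos s$, and we now set $w=\cos s$. The radicand in $\beta$ becomes $(\cos\tau-\cos s\cos\varepsilon)^2-\sin^2s\sin^2\varepsilon$, so

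$$\int_0^{s-\varepsilon}\!\beta\,d\tau=\sin\varepsilon\ \mathrm{arcosh}\frac{1-\cos s\cos\varepsilon}{\sin s\sin\varepsilon}=\varepsilon\ln\frac{2\tan(s/2)}{\varepsilon}+o(\varepsilon).\tag{27}$$

By (23),

$$L_\tau=-mH+v_\tau v^{-1}+R,\qquad m=\frac{f_\tau}{2f}+\frac\beta\varepsilon,\qquad |R|\le\text{const}\,(\varepsilon+\beta).$$

Define $\tilde Y=f(0,\varepsilon)^{-1}\exp\big(-2\int_0^\tau m\big)\,Y$. By (24) it starts at $F+O(\varepsilon)$, and it obeys

$$\tilde Y_\tau=-m\,(\mathrm{ad}\,H+2)\tilde Y+[v_\tau v^{-1},\tilde Y]+[R,\tilde Y].\tag{28}$$

Without the term in $R$, the propagator from $\tau_1$ to $\tau_2\ge\tau_1$ is

$$\exp\Big(-(\mathrm{ad}\,H+2)\int_{\tau_1}^{\tau_2}m\Big)\,\mathrm{Ad}\big(v(\tau_2)v(\tau_1)^{-1}\big).$$

This operator fixes $F$. It is bounded uniformly in $\varepsilon$, because $\mathrm{ad}\,H+2$ is symmetric and non-negative, $\beta\ge0$, and $f_\tau/f$ is bounded.

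By (27), $\int|R|\,d\tau=O(\varepsilon|\ln\varepsilon|)$. Duhamel's formula and Gronwall's inequality then give $\tilde Y(s-\varepsilon)=F+o(1)$ as $\varepsilon\to0$. Combining this with (26) and (27),

$$W(0,s)=f(s-\varepsilon,\varepsilon)\,\frac{4\tan^2(s/2)}{\varepsilon^2}\,(1+o(1)).$$

Since $f(s-\varepsilon,\varepsilon)/\varepsilon^2\to e^{2\nu(s,0)}$, this proves (22).

### 2.3 Area Product for $\mathcal H^\pm$:

We let $\delta=\pi-s$ tend to zero in (22). By (10), the left side tends to $\mathcal A_-^N/4\pi$. The right side is evaluated at the *south* pole of $\mathcal H^+$, which is why the products in (4) are crossed.

By (12), $|\hat\eta_N|=|\hat\eta_S|$ on $\mathcal H^+$. Regularity at the south pole and (10) therefore give

$$f=\Big(\frac{\mathcal A_+^N}{\mathcal A_+^S}\Big)^2|\eta_S|^2=\frac{(\mathcal A_+^N)^2}{4\pi\mathcal A_+^S}\,\delta^2\,(1+o(1)).\tag{29}$$

In the same limit $v$ stays finite, $Z\to2\Gamma[\eta_N]$ and $\chi\to8J[\eta_N]$.

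The $\mathfrak g_j$ component of (24) scales as $f^{-j/2}$, so the component along $E$ dominates. We have

$$e^{\mathrm{ad}(Z+\chi E)}F=e^{\mathrm{ad}Z}(F+\chi H-\chi^2E),\qquad e^{\mathrm{ad}Z}H=H-Z .$$

By (17), the coefficient of $E$ here is $-\chi^2-4I_4(Z)$. Hence

$$fW\longrightarrow64\,\big|J[\eta_N]^2+I_4(\Gamma[\eta_N])\big| .\tag{30}$$

Inserting (29), (30) and $\cot^2(s/2)\simeq\delta^2/4$ into (22), we obtain

$$\mathcal A_+^S\mathcal A_-^N=64\pi^2\Big(\frac{\mathcal A_+^S}{\mathcal A_+^N}\Big)^2\big|J[\eta_N]^2+I_4(\Gamma[\eta_N])\big| .\tag{31}$$

Now $\hat\eta_N=(\mathcal A_+^S/\mathcal A_+^N)^{1/2}\eta_N$, and both $J^2$ and $I_4(\Gamma)$ are quartic under rescaling. By (21), the right side of (31) equals $64\pi^2|(J+J_n)^2+I_4(\Gamma)|$. This is the first line of (4).

Repeating the argument from the south axis, with $\eta_S$ in place of $\eta_N$, changes only the signs of the increments in (19). It gives the second line and completes the proof of (4) and (5).

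The limit of $e^{2\nu}$ along each axis was computed from regularity at $\mathcal H^+$ alone. Hence *no regular Cauchy horizon exists if either right side of (4) vanishes.* In vacuum this happens for $|J|=|J_n|$. These are the singular cases $b_B-b_A=\pm4$ of Beyer and Hennig [9], who show that their other vacuum data do produce a second regular horizon.

### 2.4 Area Bound for $\mathcal H^\pm$:

From here on we consider theories in which $I_4\ge0$, such as vacuum gravity and Einstein–Maxwell theory. The sum and difference of the two relations (4) are

$$\mathcal A_+^S\mathcal A_-^N+\mathcal A_+^N\mathcal A_-^S=128\pi^2(J^2+J_n^2+I_4),\tag{32}$$

$$\mathcal A_+^S\mathcal A_-^N-\mathcal A_+^N\mathcal A_-^S=256\pi^2JJ_n .\tag{33}$$

Eq. (33) shows that *both horizons can be smooth only if $JJ_n=0$.* Conversely, if $JJ_n=0$, smoothness of one horizon implies smoothness of the other. An external field can therefore remove the conical singularity from at most one horizon of a BH that has both rotation and NUT charge.

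The law also holds with the two horizons interchanged, and $|J_n|$ is the same for both by (11). Comparing the two versions of (32) and (33) shows that, for $J_n\ne0$, the charges $J^2$ and $I_4$ take the same values on $\mathcal H^-$ as on $\mathcal H^+$. This is so even though Misner strings can carry flux.

Next, (5) can be written in two ways:

$$\Pi^2=(J^2+J_n^2+I_4)^2-4J^2J_n^2=(J^2-J_n^2+I_4)^2+4J_n^2I_4 .$$

The area product is therefore bounded by

$$128\pi^2|J_n|\sqrt{I_4}\ \le\ \mathcal A_+\mathcal A_-\ \le\ 64\pi^2(J^2+J_n^2+I_4).\tag{34}$$

The upper bound is attained exactly when $JJ_n=0$, and the lower bound exactly when $J_n^2=J^2+I_4$. Both cases occur in the Kerr–Newman–NUT family of Sec. 2.7. If the horizons are labelled so that $\mathcal A_+\ge\mathcal A_-$, then also

$$\mathcal A_+\ge8\pi\sqrt\Pi\ge\mathcal A_- .\tag{35}$$

For a smooth event horizon, (13) and (32) give

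$$\frac{\mathcal A_-^N+\mathcal A_-^S}{2}=(4\pi nT_+)^2\mathcal A_++\frac{64\pi^2(J^2+I_4)}{\mathcal A_+}\ \ge\ (4\pi nT_+)^2\mathcal A_+ .\tag{36}$$

Thus NUT charge puts a positive lower bound on the size of the inner horizon, whatever the distortion. Equality holds exactly when $J=I_4=0$.

### 2.5 Entropy and Irreducible Mass Bound for $\mathcal H^\pm$:

With $\mathcal S_\pm=\mathcal A_\pm/4$ and $\mathcal M_{\rm irr,\pm}=\sqrt{\mathcal A_\pm/16\pi}$, Eq. (5) becomes

$$\mathcal S_+\mathcal S_-=4\pi^2\Pi,\qquad \mathcal M_{\rm irr,+}\mathcal M_{\rm irr,-}=\tfrac12\sqrt\Pi .\tag{37}$$

In vacuum $\mathcal S_+\mathcal S_-=4\pi^2|(J+J_n)(J-J_n)|$, a product of two angular momenta. Under the labelling used in (35),

$$\mathcal S_+\ge2\pi\sqrt\Pi\ge\mathcal S_-,\qquad \mathcal M_{\rm irr,+}\ge(\Pi/4)^{1/4}\ge\mathcal M_{\rm irr,-}.\tag{38}$$

For TN these reduce to the product bounds of [5]. They now hold with rotation, charge and distortion.

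### 2.6 Temperature Bound for $\mathcal H^\pm$:

Let $\mathcal H^+$ be smooth, with $n\ne0$ and $\mathcal A_-^N+\mathcal A_-^S\le2\mathcal A_+$. Then (36) gives

$$T_+\le\frac1{4\pi|n|}\sqrt{1-\frac{64\pi^2(J^2+I_4)}{\mathcal A_+^2}}\ \le\ \frac1{4\pi|n|}.\tag{39}$$

The massless TN solution saturates both inequalities.

Suppose now that one Killing field $\xi$ generates both horizons, and that $\eta_S-\eta_N=4n\xi$ with $n\ne0$. Then $\{\xi,\eta_N\}=\{\xi,\eta_S\}$, so both horizons are smooth by (10). Since $J_n\neq0$, Eq. (33) forces $J=0$. Eq. (10) also gives $|\kappa_+|\mathcal A_+=|\kappa_-|\mathcal A_-$. With the usual convention $T_-<0$, Eqs. (5) and (13) yield

$$T_+\mathcal S_++T_-\mathcal S_-=0,\qquad T_+T_-=-\frac1{(4\pi n)^2}\,\frac{J_n^2}{J_n^2+I_4}.\tag{40}$$

In vacuum, the TN value $T_+T_-=-(4\pi n)^{-2}$ therefore survives every such distortion.

For $\mathcal A_+\ge\mathcal A_-$ it follows that $T_+\le\sqrt{|T_+T_-|}\le|T_-|$. This ordering is the reverse of the one stated in [5]. It agrees with the TN values $T_\pm=1/(4\pi r_\pm)$, since $r_+\ge|r_-|$ for $\mathcal M\ge0$.

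### 2.7 Checks on Exact Solutions:

*Kerr–Newman–NUT.* Let $a$ be the rotation parameter and $e$ the charge parameter. Put $\sigma^2=\mathcal M^2+n^2-a^2-e^2$ and $r=\mathcal M+\sigma\cos\tau$, so that $r_\pm=\mathcal M\pm\sigma$. The metric then has the form (6), with

$$e^{2\nu}=r^2+(n+a\cos\theta)^2,\qquad \{\partial_t,\partial_\phi\}=\sigma,\qquad \eta_{N,S}=\partial_\phi\mp2n\,\partial_t .$$

The interior is regular when $e^{2\nu}$ has no zero on the closed square. Eqs. (10) and (11) give

$$\mathcal A_\pm^{N}=4\pi[r_\pm^2+(n+a)^2],\qquad \mathcal A_\pm^{S}=4\pi[r_\pm^2+(n-a)^2],\qquad J_n=n\sigma .$$

Up to a constant phase, the complex flux density on $\mathcal H^+$ is $e/[r_++i(n+a\cos\theta)]^2$. Integrating it with total area $\mathcal A_+$ gives $Q^2+P^2=e^2$.

Using $r_+r_-=a^2+e^2-n^2$, one finds

$$[r_+^2+(n\mp a)^2]\,[r_-^2+(n\pm a)^2]=4(a\mathcal M\pm n\sigma)^2+e^4 .\tag{41}$$

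Both lines of (4) thus hold with the single value $J=a\mathcal M$. For $a=e=0$ we recover (3) in the form $\mathcal A_+\mathcal A_-=64\pi^2J_n^2$.

*Distorted TN.* Take a distorted Schwarzschild interior [16] with mass parameter $m_0$ and distortion potential

$$U=\sum_lc_lP_l(\cos\tau)P_l(\cos\theta).$$

Let the sum be finite, with $\sum_{l\ \rm odd}c_l=0$, and put $u_0=\sum_lc_l$. An Ehlers transformation with parameter $\gamma\ne0$ produces the NUT parameter $n=2\gamma m_0$, and $\{\partial_t,\partial_\phi\}=m_0$. On both axes,

$$e^{2\nu}=m_0^2\left[e^{-2U}(1+\cos\tau)^2+\gamma^2e^{2U}(1-\cos\tau)^2\right].$$

Hence

$$\mathcal A_+=16\pi m_0^2e^{-2u_0},\qquad \mathcal A_-=16\pi\gamma^2m_0^2e^{2u_0},\qquad J_n=2\gamma m_0^2 .$$

Each area depends on the distortion, while the product is $64\pi^2J_n^2$ for all $c_l$.

## 3 Conclusion:

We have shown that NUT charge does not destroy the universality of the area product. It splits the angular momentum into $J\pm J_n$, and each of these determines one crossed product of areas through (4).

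For TN, $J_n=n\sqrt{\mathcal M^2+n^2}$ contains the mass parameter, just as $J=a\mathcal M$ does for Kerr. However, $J_n$ is defined by (11) for every solution, without reference to a mass or to infinity. The area product is the same function of $J$, $J_n$ and $\Gamma$ for all distortions. From this law we obtained an obstruction to smooth horizons for rotating NUT BHs, sharp bounds, and the temperature product.

The proof assumes axisymmetry, non-degenerate horizons and a vanishing cosmological constant. It shows that the right sides of (4) must be nonzero for a regular Cauchy horizon to exist. We have not proved that this condition is sufficient in the general theory.

## Appendix:

The table compares the quantities in (4) for three families of BHs. In each case $r_\pm=\mathcal M\pm\sigma$.

| Parameter | Kerr–Newman BH | Taub–NUT BH | Kerr–Newman–NUT BH |
|---|---|---|---|
| $\sigma^2$ | $\mathcal M^2-a^2-e^2$ | $\mathcal M^2+n^2$ | $\mathcal M^2+n^2-a^2-e^2$ |
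| $\mathcal A_\pm^N/4\pi$ | $r_\pm^2+a^2$ | $r_\pm^2+n^2$ | $r_\pm^2+(n+a)^2$ |
| $\mathcal A_\pm^S/4\pi$ | $r_\pm^2+a^2$ | $r_\pm^2+n^2$ | $r_\pm^2+(n-a)^2$ |
| $J$ | $a\mathcal M$ | $0$ | $a\mathcal M$ |
| $J_n$ | $0$ | $n\sigma$ | $n\sigma$ |
| $I_4$ | $e^4/4$ | $0$ | $e^4/4$ |
| $\mathcal A_+^S\mathcal A_-^N/64\pi^2$ | $J^2+I_4$ | $J_n^2$ | $(J+J_n)^2+I_4$ |
| $\mathcal A_+^N\mathcal A_-^S/64\pi^2$ | $J^2+I_4$ | $J_n^2$ | $(J-J_n)^2+I_4$ |
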